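\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Effective Irrationality Measures]{Effective Irrationality Measures Beyond the Hypergeometric Range}
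\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain effective irrationality measures for the algebraic numbers in
Voutier's generalisation of Thue's Fundamentaltheorem, without the size
conditions of the hypergeometric method. Where that method gives the exponent
$\kappa+1$, ours is asymptotic to $4\kappa/(\kappa+1)$ for large heights,
uniformly in a wide range of the degree. We also show that $(a/b)^{m/n}$ has the
effective irrationality measure $74 \log a \cdot \log\max(2,n/(3\log a))$ for all
integers $a>b>0$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{V1}, Voutier extended Thue's Fundamentaltheorem to the numbers
\begin{equation}
\label{eq:alpha}
\alpha=\frac{\beta z^{m/n} \pm \sigma(\beta)}{\gamma z^{m/n} \pm \sigma(\gamma)},
\qquad z=\frac{\eta}{\sigma(\eta)}.
\end{equation}
Here $\beta,\gamma,\eta$ are algebraic integers in a quadratic extension $\bL$ of
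$\bK$, the field $\bK$ is $\bQ$ or imaginary quadratic, $\sigma$ generates the
Galois group of $\bL/\bK$, and the two signs agree. His main result,
\cite[Theorem~3.2]{V1}, attaches two quantities $E$ and $Q$ to $\eta$ and $n$. It
gives the effective irrationality measure $\kappa+1$, where
$\kappa=\log Q/\log E$, provided that $E>1$ and that $z$ lies in $(0,1)$ or on the
unit circle with $z \neq -1$. The condition $E>1$ requires $z$ to be very close to
$1$ and $n$ to be not too large. The later paper \cite{V2} improves the constant in
such results, but not the exponent.

What can be proved when $E$ is small? The known answers are easiest to state for
$(a/b)^{1/n}$, with integers $a>b>0$. When $a-b=b^{1-\delta}$ with
$\delta>2/n$, Bombieri and Mueller \cite{BM} obtained the exponent
\begin{equation}
\label{eq:BM}
\frac{2}{\delta}+6\left(\frac{n^{5}\log n}{\log b}\right)^{1/3}.
\end{equation}
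When $a-b=a^{1-\delta}$ and $a/b$ is near $1$, Bugeaud \cite{Bug} obtained
\begin{equation}
\label{eq:Bug}
\frac{35.1}{\delta}\max\left(\frac{\log 2n}{\delta\log a},10\right)^{2}
\end{equation}
from linear forms in two logarithms (for which see also \cite{Lau,Lom}). For
arbitrary $a$ and $b$, Baker's theory gives $C\log a \cdot \log n$, and Gouillon's
estimates \cite{Gou} lead to a value of $C$ of the order of $10^{4}$. Other
approaches are found in \cite{Ben,Chu} (Pad\'e approximation to several binomial
functions) and \cite{Bom2,CDT}.

We prove one bound that applies to all the numbers (\ref{eq:alpha}). It has the
main term of (\ref{eq:BM}), but for fixed $\delta$ its error term is small as soon
as $n=b^{o(1)}$, instead of $n^{5}\log n=o(\log b)$. For large $n$ it is linear in
$\log n$, with $C=74$.

We fall short of an effective form of Roth's theorem for these numbers, and we do
not remove the factor $\log n$. The hypergeometric exponent remains the smaller one
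when $\kappa$ is near $1$, and in examples of small height such as $2^{1/3}$. Our
constants $c$ are effective, but we do not compute them.

The proof uses Laurent's interpolation determinants, expanded in powers of the
error of approximation as in \cite{Lau}. For large $n$ we add the variable and the
binomial polynomials of Baker and Fel'dman (see \cite{Wal}). The small constants
come from an interpolation lemma whose volume condition is sharp. In two variables
this is a form of Dyson's lemma (compare \cite{Bom1,EV}). We use an auxiliary
polynomial to prove an inequality for curves, and then pass to jets by a blow-up.
This is also the plan of the interpolation theorems in \cite{OAI,LJZ}, where the
applications are ineffective.

\section{Notation}

Throughout, $m$ and $n$ are coprime integers with $0<m<n$, and $\nu=m/n$. Powers
and logarithms have their principal values unless we say otherwise. To exclude
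degenerate cases in (\ref{eq:alpha}), we always assume that
$\eta \neq \sigma(\eta)$, that $\beta\sigma(\gamma) \neq \gamma\sigma(\beta)$ and
that the denominator is not zero.

For a non-zero element $x$ of a number field $\bF$, we write
$$
h_{0}(x)=\frac{1}{2[\bF:\bQ]}\sum_{\fp}|\ord_{\fp}x|\log N\fp,
$$
the sum being over the prime ideals of $\bF$. Thus
$h_{0}(a/b) \leq \frac12\log|ab|$ for non-zero rational integers $a$ and $b$. If
$\xi \neq 0$ is an algebraic integer in $\bL$ and $\mathfrak{g}$ is the ideal
$(\xi,\sigma(\xi))$, then
\begin{equation}
\label{eq:h0}
h_{0}\left(\pm\frac{\xi}{\sigma(\xi)}\right)
=\frac12\log|\xi\sigma(\xi)|-\frac{\log N\mathfrak{g}}{[\bL:\bQ]}.
\end{equation}

For $\lambda \geq 2$ and $\rho>0$, we put $\chi=1+4/\lambda$ and let
$\Phi=\Phi(\lambda,\rho)$ be the smallest of the following numbers:
\begin{align*}
{\rm (a)} \quad & \frac{2}{(1+\rho^{2/3})(1-\rho^{1/3})^{2}}
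 && \text{if $\rho \leq 8/27$},\\
{\rm (b)} \quad & \frac{(S^{2}-1)^{2}}{8S\bigl(\sqrt{S}-\sqrt{1+\rho}\bigr)^{2}}
 && \text{for each integer $S>1+\rho$},\\
{\rm (c)} \quad & 27\chi\rho && \text{if $\rho>2\chi$}.
\end{align*}
We show in Lemma~\ref{lem:Phi} that
\begin{equation}
\label{eq:Phi}
\Phi \leq 2+5\rho^{1/3}+27\chi\rho.
\end{equation}

Finally, the quantities of \cite[Theorem~3.2]{V1} are
$$
Q=\frac{\cD_{n}}{|g|\cN_{d,n}}\max_{\pm}\bigl|\sqrt{\eta}\pm\sqrt{\sigma(\eta)}\bigr|^{2},
\qquad
\frac1E=\frac{\cD_{n}}{|g|\cN_{d,n}}\min_{\pm}\bigl|\sqrt{\eta}\pm\sqrt{\sigma(\eta)}\bigr|^{2}.
$$
Only two features of their definition matter here. First, $\eta/g$ and
$\sigma(\eta)/g$ are algebraic integers, and $h_{r}/g^{r} \in \bK$ for a bounded
sequence of non-zero algebraic integers $h_{r}$. Second, the polynomial
${}_{2}F_{1}(-r,-r-\nu;1-\nu;1-dx)$ has integer coefficients after multiplication
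by a positive rational number that is $O((\cD_{n}/\cN_{d,n})^{r})$.

\section{Results}

Our basic result concerns numbers all of whose conjugates are good approximations.

\begin{prop}
\label{prop:1}
Let $z \neq 0,1$ belong to a number field $\bF$. For each embedding
$\iota:\bF\to\bC$ choose a logarithm $\ell_{\iota}$ of $\iota(z)$, and put
$\ell=\max|\ell_{\iota}|$. Take real numbers $\lambda \geq 2$, $A$ and $\rho>0$ with
$$
A \geq h_{0}(z)+\tfrac12e^{\lambda}\ell, \qquad \lambda\rho \geq \log(n\lambda/A),
$$
and put $\mu=(A/\lambda)\Phi(\lambda,\rho)$.

There is an effectively computable $c>0$, depending only on these data, with the
following property. If $y \in \bF$ and $\iota(y)=\exp(\nu\ell_{\iota}+u_{\iota})$
for all $\iota$, where the $u_{\iota}$ are not all zero, then
$$
\max_{\iota}|u_{\iota}| \geq c^{-1}e^{-\mu h_{0}(y)}.
$$
\end{prop}

From it we deduce our main theorem.

\begin{thm}
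\label{thm:main}
Let $\alpha$ and $z$ be as in $(\ref{eq:alpha})$. Take any $\lambda \geq 2$, and
any $A$ and $\rho>0$ with
$$
A \geq h_{0}(z)+\tfrac12e^{\lambda}|\log z|, \qquad \lambda\rho \geq \log(n\lambda/A).
$$
Put
$$
\mu=\frac{A}{\lambda}\,\Phi(\lambda,\rho)
\leq \frac{A}{\lambda}\left(2+5\rho^{1/3}+27\left(1+\frac{4}{\lambda}\right)\rho\right).
$$
There is an effectively computable $c>0$ such that
\begin{equation}
\label{eq:result}
\left|\alpha-\frac pq\right|>\frac{1}{c|q|^{\mu}}
\end{equation}
whenever $p$ and $q \neq 0$ are algebraic integers of $\bK$ and $p/q \neq \alpha$.
\end{thm}

\begin{rem}
Suitable parameters exist for every $\eta$ and $n$. We shall see that $A>\lambda$,
so $\rho=(\log n)/\lambda$ is always allowed.

For example, take $\eta=a+i$, $\beta=-i$, $\gamma=1$ and the upper signs, so that
$\alpha=\tan(\nu\arctan(1/a))$. Suppose that $a \geq 1000$ and $n \leq a$. With
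$\lambda=\log a$, $A=\lambda+1.01$, $\rho=1$ and $S=4$ in (b), we get $\mu<24$. When
$n=a$ is a large prime, $\cD_{n}$ is of order $n$, so $E$ stays bounded and
\cite{V1} gives at best an exponent of order $\log n$.
\end{rem}

The next theorem expresses the bound in terms of $E$ and $Q$.

\begin{thm}
\label{thm:EQ}
Let $\alpha$ be as in $(\ref{eq:alpha})$ and suppose that $QE \geq e^{4}$. Put
$\rho=2\log n/\log(QE)$. Then $(\ref{eq:result})$ holds with
$$
\mu=\frac{2\log Q+6}{\log(QE)}\left(2+5\rho^{1/3}+81\rho\right).
$$
\end{thm}

\begin{rem}
As $\rho \to 0$, this exponent is asymptotic to $4\log Q/\log(QE)$. If $E>1$, then
$$
\frac{4\log Q}{\log(QE)}=\frac{4\kappa}{\kappa+1}=\kappa+1-\frac{(\kappa-1)^{2}}{\kappa+1},
$$
which is less than both $\kappa+1$ and $4$ for every $\kappa>1$. For fixed $n$, this
limit corresponds to the main term of (\ref{eq:BM}).
\end{rem}

For roots of rational numbers, Proposition~\ref{prop:1} gives the following.

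\begin{cor}
\label{cor:1}
Let $a>b>0$ be rational integers and $\alpha=(a/b)^{m/n}$. Then $(\ref{eq:result})$
holds for all rational $p/q \neq \alpha$, with $c$ effectively computable, for each
of the following exponents.

\noindent
{\rm (i)} Without further conditions,
$$
\mu=74\log a\cdot\log\max\left(2,\frac{n}{3\log a}\right).
$$

\noindent
{\rm (ii)} If $a-b=a^{1-\delta}$, $\delta\log a \geq 2$ and
$\rho=\log n/(\delta\log a)$,
$$
\mu=\frac1\delta\left(1+\frac{1}{2\log a}\right)
\left(2+5\rho^{1/3}+27\left(1+\frac{4}{\delta\log a}\right)\rho\right).
$$
\end{cor}

\begin{rem}
For $n \leq a^{\delta}$ and large $a^{\delta}$, part~(ii) gives at most about
$34/\delta$, whereas (\ref{eq:Bug}) is $3510/\delta$. In comparing part~(i) with
\cite{Gou}, one should remember that the estimates there are fully explicit and
apply to approximations of small height too.
\end{rem}

\section{Preliminary Lemmas}

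We begin with a symmetric form of Liouville's inequality.

\begin{lem}
\label{lem:liouville}
Let $\Delta \in \bZ[X,Y]$. Suppose that the exponents of $X$ and of $Y$ in $\Delta$
lie in intervals with midpoints $a_{1},a_{2}$ and lengths $b_{1},b_{2}$. If
$z,y \in \bF^{*}$ and $\Delta(z,y) \neq 0$, then for some embedding $\iota$,
$$
|\iota(\Delta(z,y))|\,|\iota(z)|^{-a_{1}}|\iota(y)|^{-a_{2}}
\geq e^{-b_{1}h_{0}(z)-b_{2}h_{0}(y)}.
$$
In particular, if $x \in \bF$, $x \neq 1$ and $\iota(x)=e^{u_{\iota}}$ for all
$\iota$, then
\begin{equation}
\label{eq:sinh}
2\sinh\left(\tfrac12\max|u_{\iota}|\right) \geq e^{-h_{0}(x)}.
\end{equation}
\end{lem}

\begin{proof}
For a non-archimedean absolute value, the logarithm of
$|\Delta(z,y)||z|^{-a_{1}}|y|^{-a_{2}}$ is at most
$\frac12b_{1}\bigl|\log|z|\bigr|+\frac12b_{2}\bigl|\log|y|\bigr|$. Now apply the
product formula. For (\ref{eq:sinh}), take $\Delta=X-1$.
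\end{proof}

\begin{lem}
\label{lem:Phi}
{\rm (i)} Let $v \geq 1$, $S=\lfloor 9v^{2}/4\rfloor$ and $\psi=v/\sqrt S$. Then
$2/3 \leq \psi<1$ and $\psi^{2}(1-\psi) \geq \frac{4}{27}(1-S^{-2})$.

\noindent
{\rm (ii)} We have $\Phi \leq \frac{729}{128}(1+\rho)^{2}$, and $(\ref{eq:Phi})$ holds.
\end{lem}

\begin{proof}
(i) Write $\psi^{2}=\frac49(1+\eps)$, where $0 \leq \eps<1/S \leq 1/2$. Then
$\psi \leq \frac23(1+\eps/2)$, so $1-\psi \geq (1-\eps)/3$.

(ii) Choose $S$ as in (i), with $v^{2}=1+\rho$. The number (b) is then
$v^{4}(1-S^{-2})^{2}/(8\psi^{4}(1-\psi)^{2}) \leq \frac{729}{128}v^{4}$.

If $\tau=\rho^{1/3} \leq 2/3$, the number (a) is
$$
\frac{2(1+\tau)}{(1-\tau)(1-\tau^{4})}=2+4\tau+4\tau^{2}+\tau^{3}f(\tau),
$$
where $f$ has non-negative Taylor coefficients and $f(2/3)<21$. As
$4\tau^{2} \leq \tau+4\tau^{3}$, we obtain (\ref{eq:Phi}). The function
$2+5\rho^{1/3}+27\rho-\frac{729}{128}(1+\rho)^{2}$ is concave and is positive at
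$8/27$ and at $2$, which settles $8/27 \leq \rho \leq 2$. For
$2 \leq \rho \leq 2\chi$ we have $\Phi \leq 13\rho^{2}<27\chi\rho$, and for
$\rho>2\chi$ we use (c).
\end{proof}

We now set up the interpolation problem. Fix an integer $S \geq 2$. There are two
cases.

In the \emph{plane case}, the variables are $X,Y$ and $\cX=(\bP^{1})^{2}$. We are
given rational numbers $\tau_{0},\ldots,\tau_{S-1} \in (0,1]$, and we put $d_{0}=0$
and $V=\frac12\sum\tau_{s}^{2}$.

In the \emph{space case}, the variables are $W,X,Y$ and $\cX=(\bP^{1})^{3}$. We are
given a rational number $d_{0}>0$, and we put $\tau_{s}=1$ for all $s$ and
$V=S/(6d_{0})$.

We treat the two cases together, with the convention that anything involving $W$
is omitted in the plane case. Let $d_{1},d_{2}$ be positive rational numbers with
\begin{equation}
\label{eq:volume}
d_{1}d_{2}>V, \qquad nd_{1}>1,
\end{equation}
and
\begin{equation}
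\label{eq:side}
\begin{cases}
d_{2}>\lceil S/2\rceil & \text{(plane case)},\\
d_{0}>1, \ \ d_{2}>1, \ \ 2d_{0}d_{2}>S, \ \ 2d_{1}d_{2}>1 & \text{(space case)}.
\end{cases}
\end{equation}
Fix a rational $\eps \in (0,1)$ such that all these inequalities remain true when
their right-hand sides are multiplied by $(1+3\eps)^{3}$.

Let $z,y \in \bC^{*}$, where $z \neq 1$ and $y^{n}z^{-m}$ is not a root of unity.
The points $P_{s}=(s,z^{s},y^{s})$, $0 \leq s<S$, are distinct in both cases, because
$Y^{n}X^{-m}$ takes distinct values at them. At $P_{s}$ we use the local coordinates
$$
w_{s}=W-s, \qquad t_{s}=X/z^{s}-1, \qquad u_{s}=(Y/y^{s})^{n}(X/z^{s})^{-m}-1,
$$
with weights $1$, $1$ and $\omega$, where $\omega$ is a positive integer. The
\emph{weight} of a function at $P_{s}$ is the least weight of a monomial in its
Taylor series. The commuting derivations
$$
D_{0}=\partial_{W}, \qquad D_{1}=X\partial_{X}+\nu Y\partial_{Y}, \qquad D_{2}=Y\partial_{Y}
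$$
lower weights by at most $1$, $1$ and $\omega$, since $D_{1}u_{s}=0$. They preserve
the space $\cP_{N}$ of polynomials whose degrees in $W,X,Y$ are at most
$Nd_{0},Nd_{1},Nd_{2}/\omega$.

For an irreducible curve $Z \subset \cX$ that passes through some $P_{s}$, put
\begin{align*}
L(Z) & = d_{0}\deg_{Z}W+d_{1}\deg_{Z}X+\frac{d_{2}}{\omega}\deg_{Z}Y,\\
M(Z) & = \sum_{s}\tau_{s}\sum_{\mathfrak{b}}
\min\left(\ord_{\mathfrak b}w_{s},\ \ord_{\mathfrak b}t_{s},\ \frac{1}{\omega}\ord_{\mathfrak b}u_{s}\right).
\end{align*}
Here $\deg_{Z}$ counts poles on the normalisation of $Z$, and $\mathfrak b$ runs
over the branches of $Z$ at $P_{s}$.

\begin{lem}
\label{lem:curve}
There is an effectively computable $\omega_{0}$, independent of $z$ and $y$, such
that $(1+\eps)M(Z) \leq L(Z)$ for all such $Z$ whenever $\omega \geq \omega_{0}$.
\end{lem}

\begin{proof}
There are three kinds of curve.

\smallskip\noindent
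\underline{Case 1:} $W$ and $X$ are constant on $Z$.

Here $L(Z)=d_{2}/\omega$, and each $P_{s}$ on $Z$ contributes at most $1/\omega$ to
$M(Z)$. There is one such point in the space case. There are at most
$\lceil S/2\rceil$ in the plane case, since $z \neq 1$. So the result follows from
(\ref{eq:side}).

\smallskip\noindent
\underline{Case 2:} $Y^{n}X^{-m}$ is constant on $Z$.

Now $Z$ contains just one $P_{s}$. If $X$ is constant, then so is $Y$, and
$M(Z) \leq \deg_{Z}W$. Otherwise, choose integers with $an+bm=1$ and put
$\xi=X^{a}Y^{b}$. On $Z$, the function $\xi^{n}$ is a constant multiple of $X$. Hence
$\ord_{\mathfrak b}t_{s}=\ord_{\mathfrak b}(\xi-\xi(P_{s}))$ and
$M(Z) \leq \deg_{Z}\xi=(\deg_{Z}X)/n$. We conclude from $d_{0}>1+\eps$ and
$nd_{1}>1+\eps$ respectively.

\smallskip\noindent
\underline{Case 3:} all other curves.

Suppose that $(1+\eps)M(Z)>L(Z)$. Let $B$ be the smooth projective curve whose
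function field is generated by the restrictions of $W$ and $X$ to $Z$, and let
$g_{B}$ be its genus. Let $\Sigma \subset B$ consist of the zeros and poles of $X$
and the points where $(W,X)=(s,z^{s})$ for some $s$. We first show that, for large
$\omega$,
\begin{equation}
\label{eq:genus}
g_{B}+|\Sigma| \leq c_{1},
\end{equation}
where $c_{1}$ is effective and independent of $\omega$, $z$, $y$ and $Z$. This is
clear in the plane case, where $B=\bP^{1}$.

In the space case, let $N$ be large with $\eps N/\omega \in \bZ$. To have weight at
least $(1+3\eps)N$ at every $P_{s}$, a polynomial must satisfy asymptotically
$S(1+3\eps)^{3}N^{3}/(6\omega)$ linear conditions. By our choice of $\eps$, some
non-zero $G \in \cP_{N}$ does so. If $l+i+\omega j \leq 2\eps N$, then
$D_{0}^{l}D_{1}^{i}D_{2}^{j}G$ vanishes on $Z$, as otherwise it would have at least
$(1+\eps)NM(Z)$ zeros and at most $NL(Z)$ poles there.

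Put $G^{*}(W,\xi,U)=G(W,\xi^{n},\xi^{m}U)$. Let $Z^{*}$ be an irreducible curve above
$Z$ in these coordinates, and let $B^{*}$ be the closure of its image in the
$(W,\xi)$-plane. The derivations $nD_{1}$ and $D_{2}$ become $\xi\partial_{\xi}$ and
$U\partial_{U}$. So $\partial_{W}^{l}\partial_{\xi}^{i}\partial_{U}^{j}G^{*}$ vanishes
on $Z^{*}$ for $l+i+\omega j \leq 2\eps N$. Also $U$ is not constant on $Z^{*}$.

Write $G^{*}=\sum_{k=1}^{r}f_{k}(W,\xi)g_{k}(U)$ with $r$ minimal. The $f_{k}$ are
linearly independent, as are the $g_{k}$. We have $r \leq Nd_{2}/\omega+1$ and
$\deg f_{k} \leq Nd'$, where $d'=d_{0}+nd_{1}+nd_{2}$. As in Roth's lemma
\cite[\S 6.3]{BG}, the $f_{k}$ have a non-zero generalised Wronskian $\Omega$, formed
with partial derivatives of order less than $r$. Its degree is at most $rNd'$.

The Wronskian of the $g_{k}$ is non-zero at all but finitely many points
$(W_{0},\xi_{0},U_{0})$ of $Z^{*}$. At such a point, the polynomials
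$\partial_{U}^{j}G^{*}(W,\xi,U_{0})$ with $0 \leq j<r$ form a basis of the span of
the $f_{k}$. Those with $j \leq \eps N/\omega$ vanish at $(W_{0},\xi_{0})$ to order
greater than $\eps N$, and there are $\min(r,\eps N/\omega+1) \geq \eps r/d_{2}$ of
them. A change of basis multiplies $\Omega$ by a non-zero constant. So for
$\omega \geq 2d_{2}/\eps$, the multiplicity of $\Omega$ along $B^{*}$ is at least
$$
\frac{\eps r}{d_{2}}\left(\eps N-\frac{Nd_{2}}{\omega}\right) \geq \frac{\eps^{2}rN}{2d_{2}}.
$$
Hence $\deg B^{*} \leq 2d_{2}d'/\eps^{2}$. As $B^{*}$ dominates $B$, this bounds
$g_{B}$, $\deg_{B}W$ and $\deg_{B}X$, and (\ref{eq:genus}) follows.

We return to both cases. Let $f$ be the monic minimal polynomial of $Y|_{Z}$ over
$\bC(B)$, with degree $k$ and roots $Y_{1},\ldots,Y_{k}$. Since $Y^{n}X^{-m}$ is not
constant,
$$
\Xi=\prod_{i}\left(dY_{i}-\nu Y_{i}\frac{dX}{X}\right)\prod_{i \neq j}(Y_{i}-Y_{j})
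$$
is a non-zero $k$-fold differential on $B$. Its divisor has degree $k(2g_{B}-2)$.

At a point $\fp \in B$ with local parameter $\pi$, we regard the $Y_{i}$ as Puiseux
series and write a prime for $d/d\pi$. Put $e_{i}=\max(0,-\ord Y_{i})$ and
$e_{\fp}=\sum_{i}e_{i}$, so that $\sum_{\fp}e_{\fp}=\deg_{Z}Y$.

If $\fp \notin \Sigma$, then
$f^{*}=(\partial_{\pi}+\nu(X'/X)Y\partial_{Y})(\pi^{e_{\fp}}f)$ has degree at most $k$
in $Y$, and its coefficients are regular at $\fp$. As
$\prod_{i}f^{*}(Y_{i})=\pm\pi^{ke_{\fp}}\Xi/(d\pi)^{k}$, we get
$\ord_{\fp}\Xi \geq -2ke_{\fp}$.

If $\fp \in \Sigma$, we use
$$
\ord(Y_{i}-Y_{j}) \geq -e_{i}-e_{j}, \qquad \ord(Y_{i}'-\nu Y_{i}X'/X) \geq -e_{i}-1.
$$
When $(W,X)=(s,z^{s})$ at $\fp$, let $I(\fp,s)$ be the set of $i$ for which $Y_{i}$
takes the value $y^{s}$ at $\fp$. For fixed $\fp$ these sets are disjoint. For
$i \in I(\fp,s)$, let $o_{i}$ be the order of $u_{s}$ evaluated at $Y_{i}$. Since
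$Y=y^{s}(1+t_{s})^{\nu}(1+u_{s})^{1/n}$ near $P_{s}$, the two bounds improve to
$\min(o_{i},o_{j})$ and $o_{i}-1$ for $i,j \in I(\fp,s)$. Thus
$$
\ord_{\fp}\Xi \geq -2ke_{\fp}-k+\sum_{s}\sum_{i,j \in I(\fp,s)}\min(o_{i},o_{j}).
$$
Summing over all $\fp$, we obtain
\begin{equation}
\label{eq:dyson}
\sum_{(\fp,s)}\ \sum_{i,j \in I(\fp,s)}\min(o_{i},o_{j}) \leq 2k(\deg_{Z}Y+c_{1}).
\end{equation}

For each such pair $(\fp,s)$, put $m_{\fp}=\min(\ord_{\fp}w_{s},\ord_{\fp}t_{s})$ and
$\tilde o_{i}=\min(o_{i},\omega m_{\fp})$. Then
$$
M(Z)=\sum_{(\fp,s)}\frac{\tau_{s}}{\omega}\sum_{i \in I(\fp,s)}\tilde o_{i}
\quad\text{and}\quad
\min(o_{i},o_{j}) \geq \frac{\tilde o_{i}\tilde o_{j}}{\omega m_{\fp}}.
$$
So (\ref{eq:dyson}) and the Cauchy--Schwarz inequality give
$$
M(Z)^{2} \leq \frac{2k(\deg_{Z}Y+c_{1})}{\omega}\sum_{(\fp,s)}\tau_{s}^{2}m_{\fp}.
$$
The last sum is $2V$ in the plane case. In the space case it is at most
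$S\deg_{B}W$ if $W$ is not constant, and at most $\deg_{B}X$ if $W$ is constant. By
the choice of $\eps$, it is always at most $2d_{2}L_{B}/(1+2\eps)^{2}$, where
$L_{B}=d_{0}\deg_{B}W+d_{1}\deg_{B}X$. Hence
$$
(1+2\eps)M(Z) \leq 2\sqrt{kL_{B}\cdot d_{2}(\deg_{Z}Y+c_{1})/\omega}
\leq L(Z)+d_{2}c_{1}/\omega.
$$
As $L(Z) \geq \min(1,d_{1})$, this contradicts our supposition once $\omega$ exceeds
an effective bound.
\end{proof}

Let $\cR_{N}$ be the set of quadruples $(s,l,i,j)$ of non-negative integers with
$s<S$ and $l+i+\omega j<N\tau_{s}$, where $l=0$ in the plane case.

\begin{lem}
\label{lem:interp}
If $\omega \geq \omega_{0}$, there are arbitrarily large $N$ for which the linear
forms
$$
G \mapsto D_{0}^{l}D_{1}^{i}D_{2}^{j}G(P_{s}), \qquad (s,l,i,j) \in \cR_{N},
$$
are linearly independent on $\cP_{N}$.
\end{lem}

\begin{proof}
Choose a positive integer $N_{0}$ such that $N_{0}d_{0}$, $N_{0}d_{1}$,
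$N_{0}d_{2}/\omega$ and all $N_{0}\tau_{s}/\omega$ are integers. Let $\cL$ be the
ample line bundle on $\cX$ whose space of sections is $\cP_{N_{0}}$. Let $\cI$ be the
ideal sheaf that is generated at $P_{s}$ by $w_{s}^{N_{0}\tau_{s}}$,
$t_{s}^{N_{0}\tau_{s}}$ and $u_{s}^{N_{0}\tau_{s}/\omega}$, and is trivial elsewhere.
Blow up $\cI$, write $\cE$ for the exceptional divisor, and let $\cL'$ be the
pull-back of $\cL$.

The strict transform of a curve $Z$ through some $P_{s}$ has intersection numbers
$N_{0}L(Z)$ with $\cL'$ and $N_{0}M(Z)$ with $\cE$. The divisor $-\cE$ is positive on
contracted curves, and all other curves miss $\cE$. So $\cL'-(1+\eps)\cE$ is nef by
Lemma~\ref{lem:curve}. Since $\cL'-\eps'\cE$ is ample for small $\eps'>0$, the
divisor $\cL'-\cE$ is ample \cite[Corollary~1.4.10]{Laz}.

For large $r$, the cohomology of $\cL^{r}\otimes\cI^{r}$ equals that of $r(\cL'-\cE)$
\cite[Lemma~5.4.24]{Laz}. Serre vanishing therefore gives
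$H^{1}(\cX,\cL^{r}\otimes\cI^{r})=0$ for large $r$. With $N=rN_{0}$, this shows that
$\cP_{N}$ maps onto $\mathcal{O}_{\cX}/\cI^{r}$. Elements of $\cI^{r}$ have weight at
least $N\tau_{s}$ at $P_{s}$, so all terms of lower weight can be prescribed. Up to
non-zero factors, our linear forms are the coefficients of these terms in the
coordinates $w_{s}$, $\log(1+t_{s})$, $\log(1+u_{s})$.
\end{proof}

No bound for $N$ will be needed, since $N$ disappears from the final inequality.

\section{Proof of Proposition~\ref{prop:1}}

We first note that $A>\lambda$. This is clear if $\ell>2$. If $\ell \leq 2$, then
(\ref{eq:sinh}) gives $h_{0}(z) \geq -\log(1.18\ell)$, while
$e^{\lambda}\ell/2 \geq 1+\lambda+\log(\ell/2)$.

We have $\iota(y^{n}z^{-m})=e^{nu_{\iota}}$. If this is a root of unity, then some
$nu_{\iota}$ is a non-zero logarithm of one of the finitely many roots of unity in
$\iota(\bF)$, and the result is trivial. We exclude this case from now on. Then
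(\ref{eq:sinh}), applied to $y^{n}z^{-m}$, proves the Proposition whenever
$\mu \geq n$.

\subsection{Construction of the determinant}

Take parameters as in Lemma~\ref{lem:interp}. In the space case, suppose also that
\begin{equation}
\label{eq:d0}
2d_{0}<S \leq 27d_{0},
\end{equation}
and put $K=\lceil 2d_{0}\rceil$, $\Lambda=\lcm(1,\ldots,K)$ and
$$
\Pi(W)=\binom{W-\lfloor(S-K)/2\rfloor}{K}, \qquad
\phi_{aK+b}(W)=\Pi(W)^{a}W^{b} \quad (0 \leq b<K).
$$
Then $\phi_{k}$ has degree $k$. If $p^{r}$ is the largest power of a prime $p$ not
exceeding $K$, then a product of $K$ factors $a+\Lambda w$, with consecutive integers
$a$, is divisible by $p$ to the power
$\sum_{j \leq r}\lfloor K/p^{j}\rfloor=\ord_{p}K!$. So
$\Pi(s+\Lambda w) \in \bZ[w]$, and hence $\Lambda^{l}\phi_{k}^{(l)}(s)/l! \in \bZ$.
In the plane case we need only $\phi_{0}=1$ and $l=0$.

Consider the matrix with entries
\begin{equation}
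\label{eq:entry}
\frac{\Lambda^{l}\phi_{k_{0}}^{(l)}(s)}{l!}\binom{nk_{1}+mk_{2}}{i}\binom{k_{2}}{j}
X^{sk_{1}}Y^{sk_{2}}.
\end{equation}
Its rows are indexed by $(s,l,i,j) \in \cR_{N}$, and its columns by the integer
points $(k_{0},k_{1},k_{2})$ of the box
$[0,Nd_{0}]\times[0,Nd_{1}]\times[0,Nd_{2}/\omega]$. The set $\cR_{N}$ is stable
under decreasing $i$ or $j$. So invertible row operations allow us to replace the two
binomial coefficients by any other polynomials of the same degrees in the same
arguments. If the leading coefficients are kept, the maximal minors do not change.

With $(k_{1}+\nu k_{2})^{i}k_{2}^{j}$ in their place and $(X,Y)=(z,y)$, the rows are
multiples of the linear forms of Lemma~\ref{lem:interp}. Thus, for arbitrarily large
$N$, the matrix (\ref{eq:entry}) has a minor $\Delta \in \bZ[X,Y]$ of size
$R=|\cR_{N}|$ with $\Delta(z,y) \neq 0$.

\subsection{Estimates}

As $N \to \infty$, the proportion of the columns that occur in $\Delta$ tends to
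$\zeta=V/(d_{1}d_{2})<1$. We write $\eps^{*}$ for any quantity of the form
$O(1-\zeta+1/\omega)+o(1)$, where the $o(1)$ refers to $N \to \infty$. The implied
constants are effective, independent of $y$ and $\omega$, and locally bounded in the
other parameters.

Let $v \geq 1$ be a further parameter. Put $T_{k}=\sum_{s}\tau_{s}^{k}$ and
$$
f_{r}=\frac{1}{T_{2}}\sum_{s \geq r}\tau_{s}^{2}, \qquad
\Gamma=\sum_{r=1}^{S-1}f_{r}(1-f_{r}).
$$
In the plane case, put
$$
\theta=\frac23v\sqrt{T_{2}}-\frac{(v^{2}+1)T_{3}}{3T_{2}}, \qquad
C=\frac{1}{3T_{2}}\sum_{s}\tau_{s}^{3}\log\frac{e^{11/6}nd_{1}}{4\tau_{s}},
$$
and in the space case, put
$$
\theta=\frac12v\sqrt S-\frac{v^{2}}{4}-\frac{d_{0}}{2}, \qquad
C=\frac14\log\frac{e^{25/12}nd_{1}}{4}+2d_{0}.
$$

We use the following averages. In the plane case, the means of $i/N$ and
$\omega j/N$ over the rows tend to $T_{3}/(3T_{2})$. In the space case, the means of
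$l/N$, $i/N$ and $\omega j/N$ tend to $1/4$. The mean of $k_{0}/N$ over the columns of
$\Delta$ is $d_{0}/2+\eps^{*}$.

\smallskip\noindent
\emph{The degrees.} In a term of the determinant, the exponent of $X$ is the sum,
over $1 \leq r<S$, of the total of $k_{1}$ over the columns matched with rows having
$s \geq r$. There are $(f_{r}+o(1))R$ such columns, and they form a proportion
$\zeta f_{r}+o(1)$ of the box. So this total lies in a fixed interval of length
$(f_{r}(1-\zeta f_{r})+o(1))d_{1}RN$. The same argument applies to $Y$. Hence in
Lemma~\ref{lem:liouville} we may take
\begin{equation}
\label{eq:degrees}
b_{1}=(\Gamma+\eps^{*})d_{1}RN, \qquad b_{2}=(\Gamma+\eps^{*})d_{2}RN/\omega.
\end{equation}

\smallskip\noindent
\emph{The coefficients.} Let $\|\Delta\|$ be the sum of the absolute values of the
coefficients of $\Delta$. We claim that
\begin{equation}
\label{eq:size}
\log\|\Delta\| \leq (C+\eps^{*})RN.
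\end{equation}
The number $nk_{1}+mk_{2}$ lies in $[0,J]$, where $J=nN(d_{1}+d_{2}/\omega)$. We
replace the first binomial coefficient in (\ref{eq:entry}) by $1/i!$ times the monic
Chebyshev polynomial of degree $i$ for this interval. Its absolute value is then at
most $2(eJ/(4i))^{i}$. Since
$$
\int_{0}^{1}2(1-x)x\log x\,dx=-\frac13\cdot\frac56, \qquad
\int_{0}^{1}3(1-x)^{2}x\log x\,dx=-\frac14\cdot\frac{13}{12},
$$
the product of these bounds over the rows accounts for the logarithmic terms in $C$.
The factors $\binom{k_{2}}{j} \leq 2^{Nd_{2}/\omega}$ and the number $R!$ of terms
contribute $\eps^{*}RN$.

It remains to bound the first factor of (\ref{eq:entry}) in the space case. The mean
distance from $s$ to the zeros of $\Pi$ is a convex function of $s$, and is at most
$S/2$ for $s=0$ and $s=S-1$. Also $S/2 \leq 6.75K$ by (\ref{eq:d0}). So on the circle
$|W-s|=3$,
$$
|\Pi(W)| \leq \frac{(6.75K+3)^{K}}{K!} \leq (6.75e)^{K}<e^{2.91K}.
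$$
We have $\Lambda<e^{1.04K}$ by \cite[Theorem~12]{RS}, so $\Lambda/3<e^{2.08d_{0}}$.
Cauchy's inequality now gives
$$
\bigl|\Lambda^{l}\phi_{k_{0}}^{(l)}(s)/l!\bigr| \leq (S+2)^{K}\exp(2.08d_{0}l+2.91k_{0}).
$$
As $2.08/4+2.91/2<2$, this proves (\ref{eq:size}).

\smallskip\noindent
\emph{The order of vanishing.} We claim that every monomial $t^{a}u^{b}$ in the
Taylor series of $\Delta(e^{t},e^{\nu t+u})$ satisfies
\begin{equation}
\label{eq:order}
a+v^{2}\omega b \geq \Theta, \qquad\text{where } \Theta=(\theta+\eps^{*})RN.
\end{equation}
Write $k=k_{1}+\nu k_{2}$. Up to a constant factor,
$t^{\sum i}\Delta(e^{t},e^{\nu t+u})$ is the determinant with entries
$\phi_{k_{0}}^{(l)}(s)(kt)^{i}e^{kts}k_{2}^{j}e^{sk_{2}u}$. By Leibniz's formula, it is
also the determinant with entries
$$
\frac{d^{i}}{dx^{i}}\left(\phi_{k_{0}}^{(l)}(x)e^{ktx}\right)\Big|_{x=s}\ k_{2}^{j}e^{sk_{2}u}.
$$
Indeed, nothing has changed in the plane case. In the space case we have added to row
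$(s,l,i,j)$ multiples of the rows $(s,l+r,i-r,j)$ with $1 \leq r \leq i$, and these all
belong to $\cR_{N}$.

Now $t^{k_{0}-l}\phi_{k_{0}}^{(l)}(x)$ is a polynomial in $t$ and $tx$. Therefore
$$
\phi_{k_{0}}^{(l)}(x)e^{ktx}=t^{l-k_{0}}\sum_{a \geq 0}p_{l,a}(t)(tx)^{a},
$$
where the polynomial $p_{l,a}$ depends only on $l$, $a$ and the column. Remove the
factor $t^{l}$ from each row and $t^{-k_{0}}$ from each column. Row $(s,l,i,j)$ then
becomes a sum, over $a,b \geq 0$, of constant multiples of
$$
t^{a}u^{b}\left(p_{l,a}(t)\,k_{2}^{j+b}\right)_{(k_{0},k_{1},k_{2})}.
$$
When we expand by multilinearity, a term vanishes unless the triples $(l,a,j+b)$
chosen from the different rows are distinct.

By comparison with an integral over a triangle, the sum of $a+v^{2}\omega b'$ over $R'$
distinct pairs $(a,b')$ of non-negative integers is at least
$\frac23vR'\sqrt{2\omega R'}-\frac12(1+v^{2}\omega)R'$. So if $R_{l}$ is the number of
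rows with given $l$, we may take
$$
\Theta=\frac23v\sum_{l}R_{l}\sqrt{2\omega R_{l}}
+\sum_{\rm rows}(l-i-v^{2}\omega j)-\sum_{\rm columns}k_{0}+o(RN).
$$
In the plane case $2\omega R \sim T_{2}N^{2}$. In the space case
$\sqrt{2\omega R_{l}}=\sqrt S(N-l)+o(N)$. The averages above now give
(\ref{eq:order}).

\smallskip\noindent
\emph{Comparison.} Suppose that
\begin{equation}
\label{eq:small}
\max_{\iota}|u_{\iota}| \leq e^{-\lambda v^{2}\omega}.
\end{equation}
With $a_{1},a_{2}$ as in Lemma~\ref{lem:liouville}, put
$$
F(t,u)=\Delta(e^{t},e^{\nu t+u})e^{-a_{1}t-a_{2}(\nu t+u)}.
$$
Its Taylor series is majorised by $\|\Delta\|\exp(\frac12(b_{1}+b_{2})t+\frac12b_{2}u)$,
and all its monomials satisfy (\ref{eq:order}). Evaluating the majorant at
$(e^{\lambda}\ell,1)$, we get
$$
|F(\ell_{\iota},u_{\iota})| \leq e^{-\lambda\Theta}\|\Delta\|
\exp\left(\tfrac12(b_{1}+b_{2})e^{\lambda}\ell+\tfrac12b_{2}\right)
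$$
for every $\iota$. So Lemma~\ref{lem:liouville} gives
$\lambda\Theta \leq \log\|\Delta\|+b_{1}A+b_{2}H$, where $H=h_{0}(y)+A+1$. We insert
(\ref{eq:degrees})--(\ref{eq:order}), divide by $RN$ and let $N \to \infty$. Provided
that $d_{2}H/\omega \leq d_{1}A$, we obtain
\begin{equation}
\label{eq:master}
\lambda\theta \leq C+2\Gamma d_{1}A+O(1-\zeta+1/\omega).
\end{equation}

\subsection{Choice of parameters}

For each of the numbers (a), (b) and (c), we shall choose $S$, real values of the
$\tau_{s}$ and $d_{0}$, and numbers $v \geq 1$ and $x \in (0,V]$, such that
$v^{2}V/x^{2}$ is that number. With
$$
d_{1}=x\lambda/A<x, \qquad d_{2}=V/d_{1}>V/x,
$$
they will satisfy (\ref{eq:side}), (\ref{eq:d0}) in the space case, and
\begin{equation}
\label{eq:goal}
\theta-C/\lambda>2\Gamma x.
\end{equation}

Let us see that this proves the Proposition with
$\mu=(A/\lambda)v^{2}V/x^{2}=v^{2}d_{2}/x$. If $nd_{1} \leq 1$, then
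$n \leq A/(x\lambda) \leq \mu$, a case already dealt with. Otherwise, we increase $x$
slightly, so that $d_{1}=x\lambda/A$ becomes rational, and leave $d_{2}$ alone. Now
$d_{1}d_{2}>V$ and $v^{2}d_{2}/x<\mu$. We then increase any irrational number among
the $\tau_{s}$, $d_{0}$ and $d_{2}$ by a much smaller amount, to make it rational. All
our inequalities persist, and $\zeta$ is as near to $1$ as we please.

By (\ref{eq:goal}), the inequality (\ref{eq:master}) is then false for
$\omega \geq \omega_{1}$, where $\omega_{1} \geq \omega_{0}$ is an effectively
computable integer that is independent of $y$. So (\ref{eq:small}) fails for
$\omega=\max(\omega_{1},\lceil d_{2}H/(x\lambda)\rceil)$. For this $\omega$, the
quantity $\lambda v^{2}\omega-\mu h_{0}(y)$ has an effective upper bound, as required.

In making the choices, we use $nd_{1} \leq xe^{\lambda\rho}$.

\smallskip\noindent
\underline{Case (a):} $\tau=\rho^{1/3} \leq 2/3$.

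We use the plane case with $S=2$, $\tau_{0}=1$, $\tau_{1}=\tau$, $v=1$ and
$x=T_{2}(1-\tau)/2$. Here $V=T_{2}/2$ and $\Gamma=\tau^{2}/T_{2}^{2}$. We have $x<V$,
so $d_{2}>1$, and $x \leq 1/2$. Since $\log(e^{11/6}/8)<-0.24$ and
$\tau^{3}\log(1/\tau)<0.13$, we get $C<\lambda\rho T_{3}/(3T_{2})$. Squaring shows that
$2(1+\tau^{2})^{3/2} \geq 2+3\tau^{2}+\tau^{6}$ for $\tau \leq 2/3$. Hence
$$
\theta-\frac C\lambda>\frac{2(1+\tau^{2})^{3/2}-(2+\tau^{3})(1+\tau^{3})}{3T_{2}}
\geq \frac{\tau^{2}(1-\tau)}{T_{2}}=2\Gamma x.
$$
Finally, $v^{2}V/x^{2}=2/((1+\tau^{2})(1-\tau)^{2})$.

\smallskip\noindent
\underline{Case (b):} $S>1+\rho$.

We use the plane case with all $\tau_{s}=1$, so that $V=S/2$ and
$\Gamma=(S^{2}-1)/(6S)$. Take
$$
v=\sqrt{1+\rho}, \qquad x=\frac{2Sv(\sqrt S-v)}{S^{2}-1}.
$$
Then $x \leq 9/16$. For $S \geq 3$ this follows from $v(\sqrt S-v) \leq S/4$, and for
$S=2$ from $v \geq 1$. Hence $x<V$ and $d_{2}>8S/9>\lceil S/2\rceil$. Also
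$e^{11/6}x<4$, so $C<\lambda\rho/3$ and
$$
\theta-C/\lambda>\tfrac23v(\sqrt S-v)=2\Gamma x.
$$
Here $v^{2}V/x^{2}$ is the number (b).

\smallskip\noindent
\underline{Case (c):} $\rho>2\chi$.

We use the space case with
$$
v=\sqrt{2\rho}, \quad S=\left\lfloor\frac{9\rho}{2}\right\rfloor, \quad
\psi=\frac{v}{\sqrt S}, \quad d_{0}=\frac{\rho}{2\chi}, \quad x=\frac{2}{9\psi}.
$$
Then $d_{0}>1$, and (\ref{eq:d0}) holds because $1<\chi \leq 3$. By
Lemma~\ref{lem:Phi}(i), $x \leq 1/3$ and $V=2\chi/(3\psi^{2})>2/3$. So $x<V$ and
$d_{2}>3V$, and (\ref{eq:side}) follows. As $e^{25/12}x<4$, we have
$C<\lambda\rho/4+2d_{0}$. Again $\Gamma=(S^{2}-1)/(6S)$, and Lemma~\ref{lem:Phi}(i)
gives
$$
\theta-\frac C\lambda>\frac{v\sqrt S}{2}-\frac{v^{2}}{4}-\frac\rho4-\frac{\chi d_{0}}{2}
=\frac S2\psi(1-\psi) \geq \frac{2S(1-S^{-2})}{27\psi}=2\Gamma x.
$$
Lastly, $v^{2}V/x^{2}=27\chi\rho$. The Proposition is proved.

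\section{Proof of Theorem~\ref{thm:main}}

Since $\beta\sigma(\gamma) \neq \gamma\sigma(\beta)$, the M\"obius transformation
$$
\Psi(x)=\mp\frac{\sigma(\beta)-x\sigma(\gamma)}{\beta-x\gamma}
$$
is invertible, and (\ref{eq:alpha}) says that $\Psi(\alpha)=z^{\nu}$. As $|q| \geq 1$,
we may suppose that $|\alpha-p/q|$ is less than a suitable effective constant. Then
$y=\Psi(p/q)$ satisfies
$$
y=\exp(\nu\log z+u), \qquad 0<|u| \leq c_{2}|\alpha-p/q|.
$$
Moreover, $y=\mp\sigma(\xi)/\xi$ with $\xi=q\beta-p\gamma$, so (\ref{eq:h0}) gives
$h_{0}(y) \leq \log|q|+c_{3}$. Both $c_{2}$ and $c_{3}$ are effective.

We have $\sigma(z)=1/z$ and $\sigma(y)=1/y$. Every embedding of $\bL$ is the identity or
$\sigma$, possibly followed by complex conjugation. So we may take each pair
$(\ell_{\iota},u_{\iota})$ to be $\pm(\log z,u)$ or the complex conjugate of this.
Proposition~\ref{prop:1}, with $\bF=\bL$ and $\ell=|\log z|$, now gives
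(\ref{eq:result}). The upper bound for $\mu$ is (\ref{eq:Phi}).

\section{Proof of Theorem~\ref{thm:EQ}}

Let $\mathfrak g=(\eta,\sigma(\eta))$. The ideal $(h_{r}/g^{r})\mathfrak g^{r}$ of $\bL$
is integral. Taking norms and letting $r \to \infty$, we find that
$N\mathfrak g \geq |g|^{[\bL:\bQ]}$. So (\ref{eq:h0}) gives
$e^{h_{0}(z)} \leq |\eta\sigma(\eta)|^{1/2}/|g|$.

By the Chu--Vandermonde identity,
$$
{}_{2}F_{1}(-r,-r-\nu;1-\nu;1)=\frac{(r+1)\cdots(2r)}{(1-\nu)\cdots(r-\nu)}=4^{r+o(r)}.
$$
This becomes a positive integer on multiplication by a number that is
$O((\cD_{n}/\cN_{d,n})^{r})$. Hence $\cD_{n}/\cN_{d,n} \geq 1/4$.

Put $w=\frac14\log z$. The two numbers $|\sqrt\eta\pm\sqrt{\sigma(\eta)}|^{2}$ are
$4|\eta\sigma(\eta)|^{1/2}$ times $|\cosh w|^{2}$ and $|\sinh w|^{2}$, and
$|\cosh w| \geq |\sinh w|$ since $|{\rm Im}\,w| \leq \pi/4$. So with
$\lambda=\frac12\log(QE) \geq 2$, we have $|\tanh w|=e^{-\lambda}$ and
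$$
Q \geq e^{h_{0}(z)}|\cosh w|^{2} \geq \frac{e^{h_{0}(z)}}{1+e^{-4}}, \qquad
\frac12e^{\lambda}|\log z|=\frac{2|w|}{|\tanh w|} \leq \frac{2}{1-e^{-4}}.
$$
We may therefore apply Theorem~\ref{thm:main} with $A=\log Q+3$ and
$\rho=(\log n)/\lambda$. The result follows, as $\chi \leq 3$.

\section{Proof of Corollary~\ref{cor:1}}

We apply Proposition~\ref{prop:1} with $\bF=\bQ$, $z=a/b$ and $y=p/q$. As before, we may
suppose that $p/q$ is near $\alpha$. Then $y=\alpha e^{u}$ with
$0<|u| \leq c_{2}|\alpha-p/q|$, and $h_{0}(y) \leq \log|q|+c_{3}$. Note that
$$
h_{0}(z)+\tfrac12e^{\lambda}\log z \leq \log a+\tfrac12(e^{\lambda}-1)\log(a/b).
$$

\noindent
{\bf (i)} Take $\lambda=3$, $A=10.55\log a$ and
$\rho=\frac13\log\max(2,n/(3\log a))$. Then $\chi=7/3$ and $\rho>0.23$. We have
$\Phi \leq 63\rho$. For $\rho>14/3$ this is (c), and for $0.23<\rho \leq 14/3$ it
follows from $\Phi \leq \frac{729}{128}(1+\rho)^{2}$. Hence
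$(A/\lambda)\Phi \leq 73.85\cdot 3\rho\log a$.

\noindent
{\bf (ii)} Take $\lambda=\delta\log a$. Then $e^{\lambda}-1=b/(a-b)$, so
$(e^{\lambda}-1)\log(a/b) \leq 1$ and we may take $A=\log a+\frac12$. The result now
follows from (\ref{eq:Phi}).

\end{document}
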